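\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Tetrahedral elliptic curves and Klein's equation]
{Tetrahedral elliptic curves and Klein's equation of degree fourteen}
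\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banwait and Cremona found a plane quartic model and the $j$-map of the
modular curve $X_{S_4}(13)$ by a machine computation with cusp forms. We
give a proof of their theorem which uses no cusp forms and can be checked
by hand. Klein's equation for $X_0(13)$ has a quartic factor over the
function field of this curve over $\Q(\sqrt{13})$, and we obtain both the
model and the $j$-map from sums over the four roots of that factor. No
series is needed to more than six terms, and the degree $39$ numerator of
the $j$-map is given by a closed formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An elliptic curve $E$ over a number field $K$ can have a rational isogeny
of prime degree $l$ modulo a density one set of primes without having one
over $K$. Sutherland \cite{Suth} described when this happens, provided
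that $K$ does not contain $\sqrt{l^*}$, where $l$ is odd and
$l^*=(-1)^{(l-1)/2}l$. Banwait and Cremona \cite{BC}, who call such curves
\textbf{Hasse at $l$}, treated the remaining case. Their criterion is in
terms of the image $H_{E,l}\subseteq\PGL_2(\F_l)$ of Galois acting on the
lines in $E[l]$.

\begin{proposition}[Banwait--Cremona, Proposition 1.3 in \cite{BC}]
\label{prop:class}
Suppose that $\sqrt{l^*}\in K$. Then $E/K$ is Hasse at $l$ exactly in the
following cases:
\begin{itemize}
\item $H_{E,l}$ is $A_4$, $S_4$ or $A_5$, and $l\equiv1$ modulo $12$, $24$
or $60$ respectively;
\item $H_{E,l}$ is dihedral of order $2m$, where $m>1$ divides $(l-1)/2$,
and $l\equiv1\pmod4$.
\end{itemize}
In the second case the mod-$l$ image normalises a split Cartan subgroup.
\end{proposition}

They show that over quadratic fields the first case requires $l=13$,
$K=\Q(\sqrt{13})$ and $H_{E,13}\cong A_4$. These tetrahedral elliptic
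curves give points on the modular curve $X_{S_4}(13)$, and the main
theorem of \cite{BC} determines that curve.

\begin{theorem}[Banwait--Cremona, Theorem 1.8 in \cite{BC}]\label{thm:main}
The curve $X_{S_4}(13)$ has genus $3$, and its canonical model over $\Q$
is the plane quartic $\CC:F=0$, where
\begin{align*}
F={}&4X^3Y-3X^2Y^2+3XY^3-X^3Z+16X^2YZ-11XY^2Z\\
&+5Y^3Z+3X^2Z^2+9XYZ^2+Y^2Z^2+XZ^3+2YZ^3.
\end{align*}
In these coordinates $j=n/d^{13}$, where
\[
d=5X^3-19X^2Y-6XY^2+9Y^3+X^2Z-23XYZ-16Y^2Z+8XZ^2-22YZ^2+3Z^3
\]
and $n\in\Q[X,Y,Z]$ is the form of degree $39$ given in
Proposition~\ref{prop:n} below.
\end{theorem}

The proof in \cite{BC} starts from the newforms of level $169$. It finds
the Atkin--Lehner pseudoeigenvalues of their twists in $\Q(\zeta_{1092})$,
and then the $A_4$-invariant vectors of three $12$-dimensional
representations; a variant uses modular symbols. For the $j$-map it
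locates the cusps and solves $250$ linear equations in $154$ unknowns. The
resulting $n$ has coefficients of up to $75$ digits and is not printed.
Zywina \cite{Zyw1} obtained a model again by computing the action of
$\SL_2(\Z)$ on the $50$-dimensional space $S_2(\Gamma(13))$, and there are
now general algorithms based on modular symbols \cite{Box} and on
Eisenstein series \cite{Zyw2}. Every derivation we know of relies on a
computer. The model was used in \cite{BDMTV} to determine the rational
points of the curve.

Our purpose is to prove Theorem~\ref{thm:main} more simply. The $14$ roots
of Klein's equation for $X_0(13)$ are indexed by $\PP^1(\F_{13})$, where
$A_4$ has an orbit of length four. Sums over this orbit are invariant by
construction, and their expansions can be read off from that of Dedekind's
$\eta$-function. In Section~\ref{sec:model} they give us functions with at
most simple poles at the seven cusps. These functions satisfy three
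quadratic relations, and a determinant eliminates them to give $F$. In
Section~\ref{sec:jmap} four more quadratic identities give the factor of
Klein's equation belonging to the orbit, and $j$ is found by dividing by
this factor. We never need the coordinates of the cusps, nor the genus in
advance.

The proof still contains arithmetic. It consists of these seven
identities, each checked on five or six coefficients in a cubic field, and
a few polynomial identities of degree at most four. All the data for it
are printed below. Proposition~\ref{prop:class} is independent of the
rest, and for completeness we include a short proof in
Section~\ref{sec:class}.

\begin{remark}
The ingredients are classical. Forming resolvents from square roots of the
roots of a modular equation goes back to Jacobi, Kronecker, Brioschi and
Klein. At level $13$ these square roots give Klein's $A$-curve model of
$X(13)$, which Fisher \cite{Fisher} used to compute twists of $X(13)$.
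Sutherland and Zywina \cite{SZ} build Hauptmoduln from orbits of Siegel
functions, in a similar spirit. Lemma~\ref{lem:vanish} is the usual count
of zeros and poles, applied at conjugate cusps. Klein's equation also
appears in \cite[\S6]{BC}, where it is used to check Galois groups once
the $j$-map is known.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Put $q=e^{2\pi i\tau/13}$, $\zeta=e^{2\pi i/13}$, $\delta=\sqrt{13}$ and
$k=\Q(\delta)$. Let $\chi$ be the Legendre symbol modulo $13$, and let
$\sigma_\lambda$ be the automorphism $\zeta\mapsto\zeta^\lambda$. The
fixed field $k_3$ of $\sigma_5$ is the cubic field containing
\[
a=\zeta+\zeta^5+\zeta^8+\zeta^{12},\qquad
b=\zeta^2+\zeta^3+\zeta^{10}+\zeta^{11},\qquad
c=\zeta^4+\zeta^6+\zeta^7+\zeta^9,
\]
and $\sigma_3$ acts by $a\mapsto b\mapsto c\mapsto a$. We write
$[\alpha,\beta,\gamma]$ for $\alpha+\beta a+\gamma c$, and calculate using
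\[
b=-1-a-c,\qquad a^2=3-a+c,\qquad ac=a-1,\qquad c^2=2-a-2c.
\]

We quote two classical results. The first is \cite[Theorem 6.6]{Shimura}.
The field $\FF$ of modular functions for $\Gamma(13)$ with coefficients in
$\Q(\zeta)$ is Galois over $\Q(j)$, with group $\GL_2(\F_{13})/\{\pm1\}$
acting on the right. Here $\SL_2$ acts by substitution in $\tau$, and
$\diag(1,\lambda)$ applies $\sigma_\lambda$ to the coefficients.

The second is Klein's equation \cite{Klein}; the polynomials are also
given in \cite[\S2.1]{Fisher}. Let
\[
r=\frac{\eta(\tau/13)}{\eta(\tau)}
 =q^{-1/2}\prod_{m\ge1}\frac{1-q^m}{1-q^{13m}},\qquad t=r^2.
\]
Then $t$ is a Hauptmodul for the group $\Gamma^0(13)$ of matrices in
$\SL_2(\Z)$ which are lower triangular modulo $13$, and
\begin{align}
jt&=P(t),&P(T)&=(T^2+5T+13)(T^4+7T^3+20T^2+19T+1)^3,\label{eq:klein}\\
(j-1728)t&=(t^2+6t+13)P_6(t)^2,&
P_6(T)&=T^6+10T^5+46T^4+108T^3+122T^2+38T-1.\label{eq:1728}
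\end{align}

Let $G\subset\GL_2(\F_{13})$ be generated by the scalars, $\diag(1,5)$ and
$B=\left(\begin{smallmatrix}-2&-2\\-3&3\end{smallmatrix}\right)$. Its
image in $\PGL_2(\F_{13})$ is the group $S_4$ of the octahedron
$\{0,\infty,\pm1,\pm5\}$; note that $5^2=-1$. All subgroups $S_4$ of
$\PGL_2(\F_{13})$ are conjugate, so $\XX=X_{S_4}(13)$ is the smooth
projective curve over $\Q$ with function field $\FF^G$. The subgroup $G^+$
of elements with square determinant has projective image $A_4$, and is
generated by the scalars, $A=\diag(5,-5)$ and $B$. Its fixed field is
$k(\XX)$. The nontrivial automorphism $f\mapsto\bar f$ of $k(\XX)/\Q(\XX)$
applies $\sigma_5$ to the coefficients. In particular, functions in
$\Q(\XX)$ have coefficients in $k_3$.

The group $G\cap\SL_2(\F_{13})$ has index $91$ and order $24$, which is
prime to $13$. Thus $X(13)\to\XX$ is unramified at the cusps, $\XX$ has
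seven cusps, and $q$ is a local parameter at $\infty$. Let $\LL_h$ be the
space of functions in $k(\XX)$ whose poles are all at cusps and have order
at most $h$.

Finally, let $v=q^{-1}+\cdots$ be a square root of $t^2+6t+13$. The
product for $r$ gives
\begin{equation}\label{eq:series}
\begin{aligned}
r&=q^{-1/2}\bigl(1-q-q^2+q^5+O(q^6)\bigr),&
t&=q^{-1}-2-q+2q^2+q^3+2q^4+O(q^5),\\
r^3&=q^{-3/2}\bigl(1-3q+5q^3+O(q^6)\bigr),&
t^2&=q^{-2}-4q^{-1}+2+8q-5q^2+O(q^3),\\
v&=q^{-1}+1+q+3q^3-2q^4+O(q^5).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:v}
We have $v\in\FF$, and $v^g=\chi(\lambda)v$ for
$g=\left(\begin{smallmatrix}\lambda&0\\ *&*\end{smallmatrix}\right)
\in\GL_2(\F_{13})$.
\end{lemma}

\begin{proof}
The character $g\mapsto\chi(\lambda)$ of $\Gamma^0(13)/\{\pm1\}$ defines a
connected double cover of the $t$-line. It is trivial on parabolic
elements and on elements of order $3$. So the cover can branch only at
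elliptic points of order $2$, which by \eqref{eq:1728} are zeros of
$t^2+6t+13$. It has at least two branch points, so its function field is
$\C(t,v)$. This proves the lemma when $\det g=1$. Since $v$ has rational
coefficients, it is also fixed by every $\diag(1,*)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the model}\label{sec:model}

\subsection{Step 1. Summing over a tetrahedron}

For a nonzero row vector $e=(1,0)g\in\F_{13}^2$, put $t_e=t^g$ and
$v_e=v^g$. By Lemma~\ref{lem:v} these are well defined, and
$t_{\lambda e}=t_e$, $v_{\lambda e}=\chi(\lambda)v_e$. By \eqref{eq:1728},
$\rho=vP_6(t)/r$ is a square root of $j-1728$. Define
$r_e=v_eP_6(t_e)/\rho$. Then
\[
r_e^2=t_e,\qquad r_{\lambda e}=\chi(\lambda)r_e,\qquad
r_er_{e'}\in\FF,\qquad (r_er_{e'})^g=r_{eg}r_{e'g}.
\]
The poles of $j$ on $X(13)$ are the cusps, and have order $13$. So
\eqref{eq:klein} shows that $t_e$ has at most simple poles, all at cusps.
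The same then holds for $v_e$ and $r_er_{e'}$.

Consider the four vectors
\[
e_1=(1,3),\qquad e_2=5(1,-3),\qquad e_3=(1,4),\qquad e_4=5(1,-4).
\]
The matrix $A$ sends them to $e_2,-e_1,e_4,-e_3$, and $B$ sends them to
$3e_2,9e_3,-e_1,10e_4$. All the multipliers here are squares modulo $13$.
Put
\[
\omega=\zeta+\zeta^3+\zeta^9-\zeta^{-1}-\zeta^{-3}-\zeta^{-9},\qquad
p_h=\sum_{i=1}^4r_{e_i}^h,\qquad V=\omega\sum_{i=1}^4v_{e_i},
\]
and rescale the odd power sums by setting $\theta_1=\delta p_1/\omega$ and
$\theta_3=\delta p_3/\omega$. We have $\omega^2=(3\delta-13)/2\in k$, and
the scalar matrix $\lambda$ sends $\omega$ to
$\sigma_{\lambda^2}(\omega)=\chi(\lambda)\omega$. Hence the following
functions are fixed by $G^+$, and lie in the spaces indicated:
\begin{equation}\label{eq:spaces}
V,\ \theta_1^2,\ p_2\in\LL_1,\qquad \theta_1\theta_3,\ p_4\in\LL_2,\qquad
\theta_3^2\in\LL_3.
\end{equation}
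We define $s_h,w_h\in\Q(\XX)\cap\LL_h$, for $h=1,2$, by
\begin{equation}\label{eq:sw}
2p_2=-16-s_1+w_1/\delta,\qquad 2p_4=16-s_2+w_2/\delta.
\end{equation}

\subsection{Step 2. The expansions}

The functions $t$ and $v$ have period $13$, and $\rho$ has period $2$.
Thus $r_{(1,u)}$ and $v_{(1,u)}$ are obtained from $r$ and $v$ by the
substitution $\tau\mapsto\tau+14u$. This multiplies $q^m$ by $\zeta^{um}$,
where $m\in\frac12\Z$ is read modulo $13$. Summing over the four vectors
therefore multiplies the coefficient of $q^m$ by
\[
\kappa_m=\zeta^{3m}-\zeta^{-3m}+\zeta^{4m}-\zeta^{-4m}
\qquad\text{or}\qquad
\mu_m=\zeta^{3m}+\zeta^{-3m}+\zeta^{4m}+\zeta^{-4m},
\]
the first for $r,r^3,v$ and the second for $t,t^2$. Multiplying out gives
\[
\omega\kappa_1=c-b,\qquad \delta\kappa_6=(a-b)\omega,\qquad
2\mu_1=-1-a+(a-b)^2/\delta.
\]
The other values are conjugates of these, apart from $\kappa_0=0$ and
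$\mu_0=4$. Since $-\frac12\equiv6$ and $-\frac32\equiv5$, we read off from
\eqref{eq:series} that
\begin{equation}\label{eq:exp}
\begin{aligned}
\theta_1&=q^{-1/2}\bigl((a-b)(1+q)+(b-c)q^2+(a-c)q^5+O(q^6)\bigr),\\
\theta_3&=q^{-3/2}\bigl((b-c)-3(a-b)q-5(b-c)q^3+O(q^6)\bigr),\\
V&=(b-c)(q^{-1}-q)+3(a-c)q^3+2(b-a)q^4+O(q^5),\\
s_h&=\textstyle\sum_{0\ne m<13}c_h(m)\,\sigma_m(1+a)\,q^m+O(q^{13}),\\
w_h&=\textstyle\sum_{0\ne m<13}c_h(m)\,\chi(m)\,
       \sigma_m\bigl((a-b)^2\bigr)\,q^m+O(q^{13}),
\end{aligned}
\end{equation}
where $t^h=\sum c_h(m)q^m$. To keep the numbers small we pass to the
following elements of $\LL_1$:
\begin{equation}\label{eq:phi}
\phi_1=\frac{13s_1-w_1-6V}{8},\quad \phi_2=\phi_1+V,\quad
\phi_3=\frac{w_1+3\phi_1+\phi_2}{2},\quad
\phi_4=\frac{\theta_1^2-w_1}{2},\quad \phi_5=13.
\end{equation}
Their first coefficients are as follows, and show that
$\phi_1,\dots,\phi_5$ are linearly independent over $\Q$.
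{\small
\[
\begin{array}{c|cccccc}
&q^{-1}&1&q&q^2&q^3&q^4\\ \hline
\phi_1&[1,2,1]&0&[-1,-2,-1]&[2,-3,-4]&[-1,-4,1]&[3,4,5]\\
\phi_2&[0,1,-1]&0&[0,-1,1]&[2,-3,-4]&[-1,-1,-2]&[1,0,3]\\
\phi_3&[7,5,3]&0&[-7,-5,-3]&[-4,-7,-5]&[2,-6,-1]&[12,2,8]\\
\phi_4&0&[11,3,4]&[5,-1,3]&[2,-3,-4]&0&[-2,3,4]
\end{array}
\]}

\begin{lemma}\label{lem:vanish}
If $f\in\LL_h$ and $f=O(q^m)$ with $3m>4h$, then $f=0$.
\end{lemma}

\begin{proof}
The value of $\phi_4\in k(\XX)$ at $\infty$ is cubic over $k$, so this
cusp has at least three conjugates over $k$. A nonzero $f$ would have at
least $3m$ zeros at three of them, and at most $4h$ poles at the other
four cusps.
\end{proof}

The coefficients in the table lie in $k_3$, so the lemma gives
$\phi_i-\bar\phi_i=0$. Thus $\phi_i\in\Q(\XX)$ for all $i$.

\subsection{Step 3. Seven quadratic identities}

Define quadratic forms $R_1,\dots,R_7$ in $\phi_1,\dots,\phi_5$ by the
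next table, in which the column $hi$ holds the coefficient of
$\phi_h\phi_i$. Only the first three are needed for the model.
{\small
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrr|rrrr|rrrrr}
&11&12&22&13&23&33&14&24&34&44&15&25&35&45&55\\ \hline
R_1&0&1&1&1&-4&0&-1&1&1&-1&0&0&-1&1&0\\
R_2&1&0&0&0&-1&0&0&5&-2&-2&-3&-2&3&3&0\\
R_3&-13&-3&0&12&10&-3&17&3&-12&-4&-10&-5&12&8&-1\\ \hline
R_4&9&-39&35&32&-15&-9&3&-2&-6&0&3&-21&-1&-5&5\\
R_5&-13&30&-7&14&-26&-2&-16&2&6&0&18&6&-12&0&-2\\
R_6&-4&12&1&9&-15&-2&-8&1&3&0&13&3&-9&-5&1\\
R_7&-39&106&-62&7&0&-1&-24&3&9&0&53&-35&-16&22&-28
\end{array}
\]}

\begin{lemma}\label{lem:ids}
Let $L=-4\phi_1+5\phi_2+\phi_3-3\phi_4+4\phi_5$. On $\XX$ we have
\[
R_1=R_2=R_3=0,\quad R_4=169s_2,\quad R_5=13w_2,\quad
R_6=13\theta_1\theta_3,\quad R_7=13L\theta_3/\theta_1.
\]
\end{lemma}

\begin{proof}
The expansions of Step 2 give the following coefficients.
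{\footnotesize
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|cccccc}
&q^{-2}&q^{-1}&1&q&q^2&q^3\\ \hline
\phi_1^2&[11,3,4]&0&[-22,-6,-8]&[-26,0,0]&[-31,1,-16]&[72,22,12]\\
\phi_1\phi_2&[5,-1,3]&0&[-10,2,-6]&[-13,0,-13]&[-20,4,1]&[15,10,22]\\
\phi_2^2&[7,-4,-1]&0&[-14,8,2]&[0,0,-26]&[11,-10,-9]&[-18,14,36]\\
\phi_1\phi_3&[32,17,14]&0&-[64,34,28]&-[65,26,26]&[-50,-3,-17]&[161,103,68]\\
\phi_2\phi_3&[11,3,4]&0&[-22,-6,-8]&-[39,13,26]&[-31,1,-16]&[33,48,38]\\
\phi_3^2&[112,66,49]&0&-[224,132,98]&-[234,130,104]&[-6,22,-1]&[466,302,212]\\
\phi_1\phi_4/13&0&[2,2,1]&[0,1,0]&[-3,-2,-1]&[-1,-3,-1]&[0,-5,0]\\
\phi_2\phi_4/13&0&[0,1,0]&[-1,1,0]&[0,-1,-1]&[0,-3,-1]&[-2,-2,2]\\
\phi_3\phi_4/13&0&[9,6,4]&[2,2,1]&[-11,-7,-5]&[-10,-9,-5]&[2,-6,1]\\
\phi_4^2/13&0&0&[12,5,5]&[10,0,4]&[2,-6,-1]&[0,-2,2]\\ \hline
s_2&[0,-1,-1]&[-4,-4,0]&0&[8,8,0]&[0,5,5]&\\
w_2&[-8,-1,3]&-[44,12,16]&0&[88,24,32]&[40,5,-15]&\\
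\theta_1\theta_3&[-6,-4,-1]&-[39,13,13]&-[25,8,15]&[48,32,8]&[30,20,5]&\\
L\theta_3/\theta_1&[-17,6,21]&[-26,0,52]&[-73,51,55]&[97,-35,14]&[-71,48,-14]&[5,-40,146]
\end{array}
\]}%
Add up the rows with the prescribed coefficients, using
$\phi_i\phi_5=13\phi_i$. In each of the first six identities the two sides
differ by $O(q^3)$. Both sides lie in $\LL_2$, so they are equal by
Lemma~\ref{lem:vanish}, as $9>8$. In the last identity they differ by
$O(q^4)$. Hence $(\theta_1R_7-13L\theta_3)^2$ is $O(q^7)$. It lies in
$\LL_5$ by \eqref{eq:spaces}, and so vanishes, as $21>20$.
\end{proof}

\subsection{Step 4. Elimination}

\begin{lemma}\label{lem:smooth}
The quartic $\CC$ is smooth. In particular $F$ is absolutely irreducible.
\end{lemma}

\begin{proof}
It is enough to work modulo $2$. On $Z=0$ the partial derivatives
$F_X=Y^3$ and $F_Z=X^3+XY^2+Y^3$ have no common zero. On $Z=1$, with
$W=Y+1$, we have
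\[
F_X=X^2+W^3,\qquad F_Y=XW^2+Y^2,\qquad F+XF_X+XF_Y=Y^2(X+W).
\]
A singular point would thus have $Y=0$ or $X=W$. But $F_X=F_Y^2+1$ in the
first case, and $F_X=F_Y+1$ in the second.
\end{proof}

Define three linearly independent functions in $\Q(\XX)\cap\LL_1$ by
\begin{equation}\label{eq:xyz}
\begin{aligned}
x&=-\phi_1+2\phi_2+4\phi_3-6\phi_4+3\phi_5,\\
y&=12\phi_1+5\phi_2-9\phi_3-10\phi_4+\phi_5,\\
z&=2\phi_1-12\phi_2-\phi_3+5\phi_4-6\phi_5,
\end{aligned}
\end{equation}
and five cubic forms, the last of which is $d$, by
{\small
\[
\begin{array}{c|rrrrrrrrrr}
&X^3&X^2Y&XY^2&Y^3&X^2Z&XYZ&Y^2Z&XZ^2&YZ^2&Z^3\\ \hline
D_1&0&14&-1&3&4&-5&22&5&-4&1\\
D_2&0&-2&9&0&3&-28&29&-4&-10&-1\\
D_3&-5&46&-34&12&6&16&15&2&1&0\\
D_4&5&-24&8&12&1&-39&8&3&-13&1\\
D_5&5&-19&-6&9&1&-23&-16&8&-22&3
\end{array}
\]}

\begin{proposition}\label{prop:model}
The map $(x:y:z)$ is an isomorphism $\XX\to\CC$ over $\Q$, under which
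$\phi_i=13D_i/d$.
\end{proposition}

\begin{proof}
Regard $\phi=(\phi_i)$ and $D=(D_i)$ as columns, and let
\[
M=\begin{pmatrix}
-X-Z&X-Y&0&Z&0\\
Z-X&Z&-X-4Z&-X&0\\
3X&2X&Z-2X-Y&Y-2X&0\\
X-Y&0&-X-Z&Y-X&-Y\\
-4Y&X+2Y&Y&X&-X
\end{pmatrix},\qquad
\xi=\begin{pmatrix}-4\\-9\\1\\-2\\-3\end{pmatrix}.
\]
Multiplying out gives the polynomial identities
\begin{equation}\label{eq:matrix}
MD=F\xi,\qquad
M(x,y,z)\,\phi=\begin{pmatrix}
-3R_1-R_2\\-12R_1+3R_2\\4R_1-3R_2\\R_3\\12R_1-9R_2+3R_3
\end{pmatrix}.
\end{equation}
Let $M'$ be $M$ with its last column replaced by $\xi$. By Cramer's rule
$d\det M=F\det M'$. Since $F$ is irreducible, there is a linear form
$\ell$ over $\Q$ with
\[
\det M=\ell F,\qquad \det M'=\ell d.
\]
We have $\ell\ne0$, because $|\det M'(0,1,0)|=27$.

By Lemma~\ref{lem:ids} and \eqref{eq:matrix}, the matrix $M(x,y,z)$ over
$\Q(\XX)$ kills the nonzero vector $\phi$, so its determinant is zero.
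Linear independence gives $\ell(x,y,z)\ne0$. Hence $F(x,y,z)=0$, and
$(x:y:z)$ is a nonconstant map $\XX\to\CC$. The pullback of a line has
degree four times the degree of this map. It also has degree at most $7$,
since $x,y,z\in\LL_1$. So the map has degree one, and it is an isomorphism
by Lemma~\ref{lem:smooth}.

Finally, $\det M'=\ell d$ does not vanish identically on $\CC$, so
$M(x,y,z)$ has rank four. Its kernel contains both $\phi$ and $D(x,y,z)$,
which are therefore proportional. Comparing last entries gives
$\phi_i=13D_i/d$.
\end{proof}

A smooth plane quartic has genus $3$ and is canonically embedded, so this
proves the first half of Theorem~\ref{thm:main}.

\begin{remark}
The forms $R_i$ and $D_i$ were found by undetermined coefficients, and
\eqref{eq:xyz} was matched with the expansions printed in \cite{BC} so as
to arrive at the same coordinates. The proof uses only the identities
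displayed above, and does not depend on how they were found.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: the $j$-map}\label{sec:jmap}

We first write the polynomial with roots $t_{e_1},\dots,t_{e_4}$ in terms
of $\phi$. Put
\begin{align*}
U&=-3\phi_1-\phi_2+2\phi_3+2\phi_4,\\
L'&=-39\phi_1+20\phi_2+5\phi_3+17\phi_4-27\phi_5,\\
L''&=\phi_1-2\phi_2+2\phi_3-2\phi_4+\phi_5.
\end{align*}
Inverting \eqref{eq:phi} gives $\theta_1^2=U$, $w_1=U-2\phi_4$ and
$13s_1=-\phi_1+5\phi_2+2\phi_3$. There is an identity of quadratic forms
\[
4R_6=UL'+3LL''+54R_1-17R_2+8R_3.
\]
Multiplying it by $13\theta_3/\theta_1$ and using Lemma~\ref{lem:ids}, we
find that $676\,\theta_3^2=L'R_6+3L''R_7$ on $\XX$. Write
$\nu=\omega^2/13=(3\delta-13)/26$. Then \eqref{eq:sw} and
Lemma~\ref{lem:ids} give
\begin{equation}\label{eq:power}
\begin{gathered}
p_1^2=\nu U,\qquad p_1p_3=\frac{\nu R_6}{13},\qquad
p_3^2=\frac{\nu(L'R_6+3L''R_7)}{676},\\
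p_2=\frac{\phi_1-5\phi_2-2\phi_3-16\phi_5+\delta(U-2\phi_4)}{26},\qquad
p_4=\frac{16\phi_5^2-R_4+\delta R_5}{338}.
\end{gathered}
\end{equation}
If $\epsilon_1,\dots,\epsilon_4$ are the elementary symmetric functions of
the $r_{e_i}$, then
\[
\prod_{i=1}^4(T-t_{e_i})
=(T^2+\epsilon_2T+\epsilon_4)^2-T(\epsilon_1T+\epsilon_3)^2.
\]
By Newton's identities, with $T_1=T+(p_1^2-3p_2)/6$, this is
\begin{equation}\label{eq:Q}
\begin{split}
\Bigl(T^2+\frac{p_1^2-p_2}{2}\,T
&+\frac{(p_1^2)^2-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4}{24}\Bigr)^2\\
&-T\Bigl(p_1^2\,T_1^2+\frac23\,p_1p_3\,T_1+\frac19\,p_3^2\Bigr).
\end{split}
\end{equation}
Let $Q(T;\phi_1,\dots,\phi_5)$ be the polynomial over $k$ obtained by
substituting the five expressions \eqref{eq:power} into \eqref{eq:Q}. It
is monic in $T$, and homogeneous of degree four in its six variables.

\begin{proposition}\label{prop:n}
In $k[X,Y,Z][T]$, divide
\begin{equation}\label{eq:dividend}
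(T^2+5dT+13d^2)(T^4+7dT^3+20d^2T^2+19d^3T+d^4)^3
\end{equation}
by the monic quartic $Q(T;13D_1,\dots,13D_5)$. Write the coefficient of
$T$ in the remainder as $n+\delta n'$, with $n,n'\in\Q[X,Y,Z]$. Then $n$
is a form of degree $39$, and $j=n/d^{13}$ on $\CC$.
\end{proposition}

\begin{proof}
Give $X,Y,Z$ weight $1$ and $T$ weight $3$. The dividend and divisor are
homogeneous of weights $42$ and $12$. So the remainder is homogeneous of
weight $42$, and $n,n'$ are homogeneous of degree $39$.

Now substitute $(x,y,z)$ for $(X,Y,Z)$. By Proposition~\ref{prop:model} we
have $13D_i=d\phi_i$, so the divisor becomes $\prod_i(T-dt_{e_i})$. Its
four roots are distinct, since the $t_{e_i}$ have leading coefficients
$\zeta^{\pm3},\zeta^{\pm4}$. The dividend is $d^{14}P(T/d)$, which by
\eqref{eq:klein} agrees with $jd^{13}T$ at these four roots. The remainder
has degree at most three, so it equals $jd^{13}T$. Thus
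$n+\delta n'=jd^{13}$ in $k(\XX)$. Since $jd^{13}\in\Q(\XX)$, it follows
that $n=jd^{13}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The equation
$j=n/d^{13}$ determines $n$ modulo $F$, so our numerator agrees modulo $F$
with the one computed in \cite{BC}.

\begin{example}
To evaluate $j$ at a point one can specialise before dividing. At
$(1:0:0)$ we have $\phi=13(0,0,-1,1,1)$, so that $U=R_6=R_7=0$,
$p_2=-7-\delta$ and $p_4=9+\delta$. Hence
\[
Q=\Bigl(T^2+\frac{7+\delta}{2}\,T+\frac{11+3\delta}{2}\Bigr)^2.
\]
The product of this quadratic with its conjugate is
$T^4+7T^3+20T^2+19T+1$. So $Q$ divides $P$, and $j=0$, in agreement with
\cite[\S6]{BC}. As a further check, numerical evaluation at $(0:1:0)$ and
$(0:0:1)$ gives $j\approx7041$ and $j\approx-100893$. These match the
values $2^4\cdot5\cdot13^4\cdot17^3/3^{13}$ and
$-2^{12}\cdot5^3\cdot11\cdot13^4/3^{13}$ in \cite[Corollary 1.9]{BC}.
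\end{example}

\section{Proof of Proposition \ref{prop:class}}\label{sec:class}

We follow the outline of \cite{Suth} and \cite[\S7]{BC}, using eigenvalues
in place of their orbit counts. Put $H=H_{E,l}$. By Chebotarev's theorem,
$E$ is Hasse at $l$ if and only if each element of $H$ fixes a point of
$\PP^1(\F_l)$ while $H$ fixes none. The determinant of the mod-$l$
representation is the cyclotomic character, so $\sqrt{l^*}\in K$ gives
$H\subseteq\PSL_2(\F_l)$. We use Dickson's classification
\cite[\S\S2.4--2.5]{Serre}: if $l$ divides $|H|$, then $H$ fixes a point
or is $\PSL_2(\F_l)$; otherwise $H$ is cyclic, dihedral, $A_4$, $S_4$ or
$A_5$. As $\PSL_2(\F_l)$ has elements without fixed points, and the groups
listed in the proposition have order prime to $l$, we may assume that
$l\nmid|H|$.

An element of $H$ of order $h>1$ lifts to a matrix with eigenvalues
$\lambda^{\pm1}$, where $\lambda^2$ has order $h$. If it has a fixed
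point, then $\lambda\in\F_l$ and $h$ divides $(l-1)/2$. If not, then
$\lambda^{l+1}=1$ and $h$ divides $(l+1)/2$, which is prime to $(l-1)/2$.
Also, a group of order prime to $l$ which fixes a point is cyclic, and a
cyclic group fixes every point fixed by its generator. So $E$ is Hasse at
$l$ if and only if $H$ is not cyclic and its exponent divides $(l-1)/2$.
The groups $A_4$, $S_4$, $A_5$ and the dihedral group of order $2m$ have
exponents $6$, $12$, $30$ and $\operatorname{lcm}(2,m)$, which gives the
list. In the dihedral case, a cyclic subgroup of index two fixes exactly
two points of $\PP^1(\F_l)$. These are permuted by $H$, so the mod-$l$
image normalises a split Cartan subgroup. \qed

\end{document}
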